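\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Mean-variance Hedging Under Noisy\\ and Delayed Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mean-variance hedging when the observable filtration is not immersed in the market filtration. Price, drift and volatility may be hidden, and observations may be noisy and arbitrarily delayed. Under a logarithmic moment condition on the information carried by the observations, we prove that the value process is the unique regular solution of a backward Riccati equation and that the optimal strategy is a linear feedback. If no component of the price noise is observed exactly, the first logarithmic moment suffices, and this is sharp. For every function of smaller order than the logarithm we construct a Bachelier market, observed in independent white noise, which has the corresponding moment and whose value process is a singular continuous function on a time interval. In this market every observable martingale is a semimartingale of the market filtration. This gives a negative answer to a question of Mania, Tevzadze and Toronjadze.
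\end{abstract}

\section{Introduction}

A hedger seldom has the information that drives the market. Quotes are noisy, reports arrive late, and coefficients depend on hidden factors. Later observations then reveal something new about the past, in particular about gains that have already been made. We ask how much information of this kind dynamic programming can absorb.

Fix a horizon $T<\infty$ and a filtered probability space $(\Omega,F_T,F=(F_t),P)$. All filtrations satisfy the usual conditions. The discounted price is
$$
S_t=S_0+M_t+\int_0^t\lambda_u\,d\la M\ra_u ,
$$
where $M$ is a continuous $F$-local martingale with $M_0=0$. The hedger's filtration is $G\subseteq F$. Given a claim $H\in L^2(P)$ and capital $x$, the problem is
\begin{equation}\label{mvh}
\text{to minimize}\quad E(X_T-H)^2,\qquad X_t=x+\int_0^t\pi_u\,dS_u,
\end{equation}
over square integrable $G$-predictable strategies $\pi$.

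For $G=F$ the problem is solved by backward equations (BSDEs) and a linear feedback; see \cite{CK,JMSS}. The case of a martingale price and arbitrary $G$ is due to Schweizer \cite{Sch}, and related BSDEs under restricted information are studied in \cite{CCR}. Pham \cite{Ph} and Fujii and Takahashi \cite{FT} allow a hidden drift when $S$ itself is observed. Lefebvre and Miller \cite{LM} treat an execution delay for constant coefficients, under a restriction on the horizon.

For an unobserved price with drift, Mania, Tevzadze and Toronjadze \cite{MTT} obtained BSDEs and a feedback under four conditions:

\smallskip
A) $\lambda$ and $\la M\ra$ are $G$-predictable;

B) $G$-martingales are $F$-local martingales (immersion);

C) $F$-local martingales are continuous;

D) some equivalent martingale measure satisfies the reverse H\"older inequality $R_2(P)$.
\smallskip

\noindent Their sequel \cite{MTT2} retains A) and B) in its main theorem. Condition B) says that future observations contain no news about the past, so it excludes noisy quotes and delays. In \cite[Remark 4.2]{MTT} the authors raise the problem of replacing it by

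\smallskip
B$'$) $G$-martingales are $F$-semimartingales.
\smallskip

We show that this cannot be done, and we find a condition under which the problem can be solved. We keep D) and replace A)--C) by the following.

\smallskip
A$^*$) $d\la M\ra_t=v_t\,dt$, where $v$ is $F$-predictable, bounded and bounded away from zero.

\smallskip
B$^*$) There are filtrations $\cY\subseteq F\subseteq\wt F$ with $\cY_T\subseteq\wt F_0$ and the following two properties. First, $G_t=\cY_{\vartheta(t)}$ for a deterministic nondecreasing right-continuous function with $0\le\vartheta(t)\le t$ and $\vartheta(T)=T$. Second, there are a continuous $\cY$-local martingale $N$ with $N_0=0$ and an $\wt F$-predictable process $\alpha$ such that
$$
\Lambda:=\int_0^T\alpha_t^2\,dt<\infty\quad\text{and}\quad
\wt M_t:=M_t-N_t-\int_0^t\alpha_u\,du\ \text{ is an $\wt F$-local martingale.}
$$

L) Either $N=0$ and $E\log(2+\Lambda)<\infty$, or $E\log^q(2+\Lambda)<\infty$ for some $q>2$.
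\smallskip

Here $\cY$ is generated by the observations and $\vartheta$ describes their delay. The value $\vartheta(T)$ is a normalization which does not affect the strategies. The process $N$ is the part of the price noise that is observed exactly, and $\alpha$ is the information drift of the remaining part (for this notion see \cite{ADI}). Finite mean of $\Lambda$ is an entropy condition, and L) is much weaker.

In Section 3 we prove a separation principle. In Section 4 we deduce that the value of the problem, regarded as a bilinear form $V_t(y,y')$ in the claim, is the unique regular solution of a Riccati equation
\begin{equation}\label{ric}
dV_t(y,y')=\frac{\Gamma_t(y)\Gamma_t(y')}{\gamma_t}\,dt+d(\text{martingale}),\qquad V_T(y,y')=E(yy'|G_T).
\end{equation}
Informally, $\Gamma_t(y)\,dt=E(V_{t+dt}(y,dS_t)|G_t)$ and $\gamma_t\,dt=\Gamma_t(dS_t)$. The optimal strategy is the feedback
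$$
\pi^*_t=\Gamma_t(H-X^*_t)/\gamma_t .
$$
The operator $\Gamma_t$ acts on the hidden wealth as a random variable, not only on its conditional mean. Without delay, $\gamma$ is the denominator found in \cite{MTT}.

In Section 5 we apply these results to delayed full information and to the filtering model $dY_t=h_t\,dt+dB_t$. If $B$ is orthogonal to $M$, it suffices that $E\log(2+\int_0^T|h_t|^2dt)<\infty$, and $G$ may be any subfiltration of the filtration of $Y$. We then prove that the logarithm cannot be replaced by any function of smaller order, even for $S_t=t+W_t$. In the counterexample A), B$'$), C) and D) hold, but $V_t(1,1)$ is a nonconstant singular function on $[0,1]$. It therefore satisfies no BSDE with an absolutely continuous drift.

Several ideas come from the theory of triangular factorization. Gohberg and Kre\u\i n \cite{GK} factorized positive operators that differ from the identity by an element of the Macaev ideal. Larson \cite{La} proved that factorization can fail for compact perturbations, and Davidson and Huang \cite{DH} identified the Macaev ideal as the limit of universal factorization. Our logarithm is the counterpart of that ideal. The operator $J$ of Section 3 is a version, along stopping times, of the operator diagonal used by Belishev \cite{Be}. Lemma \ref{pert} adapts the Hilbert matrix device familiar from the similarity theory of nests \cite{Da}. The probabilistic estimates that make the diagonal converge, and the realization of the obstruction in a filtering model, are to our knowledge new.

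\section{Definitions and auxiliary facts}

In Sections 2--4 we assume A$^*$), B$^*$) and D), and we put $b=\lambda v$. Unless stated otherwise, stopping times are $G$-stopping times with values in $[0,T]$. The $G$-predictable projection of $\beta$ is ${}^p\beta$. Let $\Theta(F)$ be the Hilbert space of $F$-predictable processes with
$$
\|\pi\|^2=E\int_0^T\pi_t^2\,dt<\infty ,
$$
and let $\Theta$ be its subspace of $G$-predictable processes. We use $\|\cdot\|$ and $(\cdot,\cdot)$ also in $L^2(P)$, and write $I\pi=\int_0^T\pi\,dS$.

By \cite[Theorem 4.1]{DMSSS} and Fefferman's inequality (see \cite[Section 2]{MTT}), conditions D) and A$^*$) provide constants $c_0,C_0>0$ such that
\begin{equation}\label{norm}
c_0\|\pi\|\le\|I\pi\|\le C_0\|\pi\|,\qquad
\Big\|\int_0^T|\pi_tb_t|\,dt\Big\|\le C_0\|\pi\|,\qquad \pi\in\Theta(F).
\end{equation}
In particular $\|b\|\le C_0$. We use D) only through (\ref{norm}). Under A$^*$) it holds, for instance, when $b$ is bounded. The letter $C$ denotes constants which depend only on $T,c_0,C_0$ and the bounds for $v$.

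\begin{rem}
The path of $N$ is $\wt F_0$-measurable. Hence a sum $\sum\Delta N\,\Delta\wt M$ over a deterministic partition is an $\wt F$-stochastic integral, with bracket at most $\max(\Delta N)^2\la\wt M\ra_T$. Such sums tend to zero in probability, so $\la M\ra=\la N\ra+\la\wt M\ra$. Thus both $d\la N\ra$ and $d\la\wt M\ra$ are at most $C\,dt$. For bounded $\pi\in\Theta$,
\begin{equation}\label{split}
(\pi\cdot M)_T-(\pi\cdot N)_T=(\pi\cdot\wt M)_T+\int_0^T\pi_t\alpha_t\,dt ,
\end{equation}
where each integral is computed in the filtration of its martingale. This is clear for elementary $\pi$ and extends by a monotone class argument.
\end{rem}

For a stopping time $\tau$ let $\Theta_\tau=\{\pi1_{]\tau,T]}:\pi\in\Theta\}$ and $\cL_\tau=I\Theta_\tau$. By (\ref{norm}), $\cL_\tau$ is closed in $L^2(P)$. Let $\Pi_\tau$ be the orthogonal projection onto it, and put $\Pi(\Delta)=\Pi_\sigma-\Pi_\tau$ for $\Delta=]\sigma,\tau]$.

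\begin{prop}\label{proj}
a) $\Pi_\tau$ commutes with multiplication by bounded $G_\tau$-measurable variables. If $\sigma=\tau$ on a set $B\in G_\sigma\cap G_\tau$, then $1_B\Pi_\sigma=1_B\Pi_\tau$.

b) If $\tau_n\to\tau$ monotonically, then $\Pi_{\tau_n}\to\Pi_\tau$ strongly.

c) $\|\Pi_\tau y\|\le c_0^{-1}\sup\{(y,I\phi):\phi\in\Theta_\tau\text{ bounded},\ \|\phi\|\le1\}$.
\end{prop}

\begin{proof}
The multiplications in a) are self-adjoint and preserve $\cL_\tau$, and $1_B\cL_\sigma=1_B\cL_\tau$. In b), the space $\Theta_\tau$ is the intersection, or the closed union, of the spaces $\Theta_{\tau_n}$, and $I$ is an isomorphism onto its range. Assertion c) follows from (\ref{norm}).
\end{proof}

For $y,y'\in L^2(P)$ define $V_\tau(y,y')=E\big(y'(1-\Pi_\tau)y\,|\,G_\tau\big)$. By a) this is a symmetric bilinear form, and
$$
V_\tau(y,y)=\essinf_{\pi\in\Theta}E\Big[\Big(y-\int_\tau^T\pi\,dS\Big)^2\Big|G_\tau\Big].
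$$
So the value function of (\ref{mvh}) is $V_t(H,H)-2xV_t(H,1)+x^2V_t(1,1)$. Put
$$
R_\tau=(1-\Pi_\tau)1,\qquad p_\tau=V_\tau(1,1)=E(R_\tau^2|G_\tau)\in[0,1].
$$
The process $p$ is the coefficient $V(2)$ of \cite{MTT}. For $\xi\in L^2(G_\tau)$ we have $(1-\Pi_\tau)\xi=\xi R_\tau$.

By a) and b), the variables $p_\tau$ are the values of one RCLL submartingale, and $Ep_{\tau_n}\to Ep_\tau$ when $\tau_n\uparrow\tau$. Hence its Doob--Meyer increasing process $A$ is continuous. Since $E(A_T-A_\tau|G_\tau)\le1$, all moments of $A_T$ are finite. For $\sigma\le\tau$,
\begin{equation}\label{RA}
\|R_\tau-R_\sigma\|^2=E(A_\tau-A_\sigma).
\end{equation}

\section{Separation principle}

A \emph{partition} is a sequence of stopping times $0=\tau_0\le\tau_1\le\dots$ such that almost surely $\tau_i=T$ for all large $i$. Its intervals $\Delta_i=]\tau_i,\tau_{i+1}]$ may be empty. To a partition $\cP_n$ we attach the operator
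\begin{equation}\label{Jn}
J_n\pi=\sum_i\Pi(\Delta_i)I(\pi1_{\Delta_i})=\sum_i(1-\Pi_{\tau_{i+1}})\int_{\Delta_i}\pi\,dS .
\end{equation}
It keeps the part of each gain that later trading cannot hedge.

The terms in (\ref{Jn}) are orthogonal. The $i$-th term has norm $\min\{\|I(\pi1_{\Delta_i}+\phi)\|:\phi\in\Theta_{\tau_{i+1}}\}$, and as $\pi$ varies it fills the range of $\Pi(\Delta_i)$. Therefore $J_n$ maps $\Theta$ onto $\cL_0$, and
\begin{equation}\label{Jb}
c_0\|\pi\|\le\|J_n\pi\|\le C_0\|\pi\|.
\end{equation}

A \emph{step process} of $\cP_n$ is a process $f=\sum f_i1_{\Delta_i}$ with uniformly bounded $G_{\tau_i}$-measurable $f_i$. Put $f(\Pi)=\sum f_i\Pi(\Delta_i)$. By Proposition \ref{proj} a),
\begin{equation}\label{calc}
J_n(f\pi)=f(\Pi)J_n\pi,\qquad (f(\Pi)y,y)=\sum_iE\big[f_i(\Pi(\Delta_i)y)^2\big].
\end{equation}
The operator $f(\Pi)$ is unchanged when the intervals are split, and it is monotone in $f$. If a stopping time $\tau$ coincides on each path with one of the $\tau_i$, then $1_{]\tau,T]}(\Pi)=\Pi_\tau$. Indeed, $1_{\{\tau\le\tau_i\}}\Pi(\Delta_i)=\Pi_{\tau\vee\tau_i}-\Pi_{\tau\vee\tau_{i+1}}$, and the sum telescopes.

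\begin{thm}\label{sep}
Let A$^*$), B$^*$), D) and L) hold. There are partitions $\cP_n$ of mesh at most $2^{-n}$, each obtained by splitting every interval of the preceding one in two, and increasing stopping times $T_k$, almost surely equal to $T$ for large $k$, with the following properties.

The operators $J_n$ converge strongly to an isomorphism $J:\Theta\to\cL_0$. The convergence is in operator norm on strategies that vanish after $T_k$, for each $k$. There is a $G$-predictable process $\gamma$, $c_0^2\le\gamma\le C_0^2$, such that for all $\pi\in\Theta$ and all stopping times $\tau$
\begin{equation}\label{inter}
J(\pi1_{]\tau,T]})=\Pi_\tau J\pi,\qquad \|J\pi\|^2=E\int_0^T\gamma_t\pi_t^2\,dt .
\end{equation}
\end{thm}

Thus $J$ generates the same gains as $S$ after every stopping time, and it has orthogonal increments, like an integral with respect to a martingale.

\begin{proof}
\emph{Step 1: the partitions.} For $n\ge1$ put
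$$
\ve_n=2^{-n/4},\qquad \cB_n=\{\Lambda>1/\ve_n\},\qquad \kappa^n_t=P(\cB_n|G_t).
$$
By L) there are weights $1\le w_n\uparrow\infty$, of at most polynomial growth, with $\sum w_nP(\cB_n)<\infty$. In the second case of L) take $w_n=n^{q-1}$, so that also $\sum1/w_n<\infty$. Let
$$
T_k=\inf\Big\{t:E\Big(\sum_nw_n1_{\cB_n}\Big|G_t\Big)>k\Big\}\wedge T .
$$

Fix $n$ and define
$$
\theta_j=\inf\{t:A_t\ge j\ve_n\}\wedge T,\qquad \eta_j=\vartheta(\theta_j),\qquad
\xi_j=1_{\{\theta_{j-1}<T\}}R_{\theta_j}.
$$
The $\eta_j$ are $\cY$-stopping times. By (\ref{norm}) there are $\ell^j\in\Theta(F)$, $j\ge1$, with
\begin{equation}\label{ell}
(\xi_j,I\psi)=E\int_0^T\psi_s\ell^j_s\,ds\quad\text{for all }\psi\in\Theta(F).
\end{equation}
Since $EA_T\le1$, we have $\sum_j\|\ell^j\|^2\le C_0^2\sum_jP(\theta_{j-1}<T)\le C/\ve_n$.

Let $\beta_n$ be the sum of the following nonnegative processes:
\begin{itemize}
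\item $|b|$ and $1_{\cB_n^c}|\alpha|$;
\item the process given by Lemma \ref{one} for $\wt M$, $\wt F$ and $\ell=1_{\cB_n^c}b$;
\item $\sum_j1_{]\eta_{j-1},\eta_j]}\beta^j$, where $\beta^j$ is given by Lemma \ref{one} for $N$, $\cY$ and $\ell^j$;
\item the two processes given by Lemma \ref{bad} for the event $\cB_n$, with $(M,F)$ and with $(N,\cY)$.
\end{itemize}
Then $E\int_0^T\beta_n^2\,dt\le C/\ve_n$.

Consider the successive times at which $\kappa^n$ has moved by at least $\ve_n$ from its value at the preceding such time, starting from time $0$. By orthogonality of martingale increments, their expected number is at most $\ve_n^{-2}$. Let $O^n_t$ count these times and the times $\theta_j<T$ in $[0,t]$. Let $O^0_t$ count the times $T_k<T$ in $[0,t]$. The process
$$
K_t=t+O_t^0+\sum_{n\ge1}2^{-n}O^n_t+\sum_{n\ge1}\ve_n^2\int_0^t{}^p(\beta_n^2)_u\,du
$$
is increasing, right-continuous and $G$-adapted. Both series have finite mean, so $K_T<\infty$. Define $\cP_n$ by
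$$
\tau_i=\tau_i^n=\inf\{t:K_t\ge i2^{-n}\}\wedge T .
$$
Then $\tau_{2i}^{n+1}=\tau_i^n$, and $K_t-K_{\tau_i}<2^{-n}$ for $\tau_i\le t<\tau_{i+1}$. So the mesh is at most $2^{-n}$, and no time counted by $O^0$ or $O^n$ lies in the interior of an interval of $\cP_n$. Since $2^{-n}=\ve_n^4$, Lemma \ref{clock} gives
\begin{equation}\label{small}
\Big\|\int_0^T|\pi|\beta_n\,dt\Big\|\le\ve_n\|\pi\|\quad\text{if $\pi\in\Theta$ vanishes outside one interval of $\cP_n$.}
\end{equation}

Introduce the step process $k_n=\sum_i(\kappa^n_{\tau_i}+\ve_n)1_{\Delta_i}$. On $\Delta_i$ we have $|\kappa^n_{t-}-\kappa^n_{\tau_i}|\le2\ve_n$. Hence, with finite constants $c_k$,
\begin{equation}\label{kn}
\ve_n\le k_n,\qquad \kappa^n_-\le2k_n,\qquad \sum_nw_nk_n\le c_k\ \text{ on }]0,T_k].
\end{equation}

\smallskip
\emph{Step 2: the unobserved gain.} Let $]\sigma,\tau]$ be an interval of $\cP_n$, let $\sigma\le\sigma'\le\tau$ be a stopping time, and let $\pi\in\Theta$ vanish outside $]\sigma,\sigma']$. Write
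$$
z^o=(\pi\cdot N)_T,\qquad z^u=I\pi-z^o .
$$
In this step and the next we prove
\begin{equation}\label{est}
\|\Pi_{\sigma'}z^u\|\le C\|\sqrt{k_n}\,\pi\|,\qquad
\|(\Pi_{\sigma'}-\Pi_\tau)z^o\|\le C\|\sqrt{k_n}\,\pi\| .
\end{equation}
By density we may assume that $\pi$ is bounded. We use Proposition \ref{proj} c), with a bounded $\phi\in\Theta_{\sigma'}$ such that $\|\phi\|\le1$.

Since $z^u$ is $F_{\sigma'}$-measurable, $(z^u,I\phi)=E(z^u\Psi)$, where $\Psi=\int_0^T\phi b\,dt$ and $\|\Psi\|\le C_0$. By (\ref{split}),
$$
z^u=\int_0^T\pi(b+1_{\cB_n^c}\alpha)\,dt+1_{\cB_n}(\pi\cdot M-\pi\cdot N)_T+1_{\cB_n^c}(\pi\cdot\wt M)_T .
$$
The first term has norm at most $\ve_n\|\pi\|$, by (\ref{small}). By Lemma \ref{bad} and (\ref{small}), the squared norm of the second is at most $CE\int_0^T\pi^2(\kappa^n+\ve_n)\,dt$. For the third, note that $\phi_s$ is $\wt F_0$-measurable. Lemma \ref{one} with $\psi(s,u)=\phi_s\pi_u$ and (\ref{small}) give
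$$
\big|E[\Psi1_{\cB_n^c}(\pi\cdot\wt M)_T]\big|
=\Big|\int_0^TE\Big[1_{\cB_n^c}b_s\int_0^T\phi_s\pi_u\,d\wt M_u\Big]ds\Big|\le\ve_n\|\pi\| .
$$
With (\ref{kn}), this proves the first inequality in (\ref{est}).

\smallskip
\emph{Step 3: the observed gain.} The process $\wh z_t=(\pi\cdot N)_{\vartheta(t)}$ is an RCLL $G$-martingale with $\wh z_0=0$ and $\wh z_T=z^o$. Put
$$
z_j=\wh z_{\theta_j}-\wh z_{\theta_{j-1}}=\int_0^T\pi_u1_{]\eta_{j-1},\eta_j]}(u)\,dN_u .
$$
This variable is both $G_{\theta_j}$-measurable and $F_{\sigma'}$-measurable. Also $\sum\|z_j\|<\infty$, because $\pi$ is bounded and $A_T$ has all moments. Therefore
$$
z^o=\sum_j\Pi_{\theta_j}z_j+\wt z,\qquad \wt z=\sum_j(1-\Pi_{\theta_j})z_j=\sum_jz_j\xi_j .
$$
On $\{\theta_j\le\sigma\}$ we have $z_j=0$, and elsewhere $\theta_j\ge\tau$ by Step 1. Proposition \ref{proj} a) shows that $\Pi_{\theta_j}z_j\in\cL_\tau$. So it suffices to estimate $\|\Pi_{\sigma'}\wt z\|$.

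The variable $z_j\xi_j$ is orthogonal to $\cL_{\theta_j}$, and the process $z_j\phi$ is $F$-predictable. By (\ref{ell}),
$$
(z_j\xi_j,I\phi)=\big(\xi_j,I(z_j\phi1_{]0,\theta_j]})\big)=E\int_0^{\theta_j}z_j\phi_s\ell^j_s\,ds .
$$
For $s\le\theta_j$ split $z_j$ into the part already reported at time $s$ and the rest:
\begin{equation}\label{two}
z_j=1_{\{s>\theta_{j-1}\}}(\wh z_s-\wh z_{\theta_{j-1}})
+\int_0^T1_{\{u>\vartheta(s)\}}\pi_u1_{]\eta_{j-1},\eta_j]}(u)\,dN_u .
\end{equation}
The variable $\phi_s1_{\{s\le\theta_j\}}$ is $\cY_{\vartheta(s)}$-measurable, so it can be moved inside the last integral. Apply Lemma \ref{one} for each $j$ and sum. The second terms of (\ref{two}) then contribute to $|(\wt z,I\phi)|$ at most
$$
E\Big[\Big(\int_0^T\phi_s^2\,ds\Big)^{1/2}\int_0^T|\pi|\beta_n\,du\Big]\le\ve_n\|\pi\| .
$$

In the first terms we may replace $\ell^j$ by ${}^p\ell^j$. Let $\varsigma$ be a stopping time with $\theta_{j-1}\le\varsigma\le\theta_j$, and let $\psi\in\Theta$ vanish outside $]\varsigma,\theta_j]$. Since $R_\varsigma$ is orthogonal to $\cL_\varsigma$,
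$$
E\int_0^T\psi\,{}^p\ell^j\,ds=(R_{\theta_j}-R_\varsigma,I\psi).
$$
By (\ref{norm}) and (\ref{RA}),
$$
E\int_\varsigma^{\theta_j}({}^p\ell^j)^2ds\le C_0^2E(A_{\theta_j}-A_\varsigma)\le C_0^2\ve_nP(\varsigma<\theta_j).
$$
Take for $\varsigma$ the first time after $\theta_{j-1}$ at which $(\wh z-\wh z_{\theta_{j-1}})^2>a$, truncated at $\theta_j$. Integration over $a>0$ and Doob's inequality give
$$
E\int_{\theta_{j-1}}^{\theta_j}(\wh z_s-\wh z_{\theta_{j-1}})^2({}^p\ell^j_s)^2ds\le4C_0^2\ve_n\|z_j\|^2 .
$$
The intervals $]\theta_{j-1},\theta_j]$ are disjoint, and $\sum\|z_j\|^2=\|z^o\|^2\le C\|\pi\|^2$. By the Cauchy--Schwarz inequality, the first terms of (\ref{two}) contribute at most $C\sqrt{\ve_n}\|\pi\|$. This completes the proof of (\ref{est}).

\smallskip
\emph{Step 4: summation over the scales.} Each $\Delta=]\sigma,\tau]$ in $\cP_n$ is split in $\cP_{n+1}$ into $\Delta'=]\sigma,\sigma']$ and $\Delta''=]\sigma',\tau]$. Since $\Pi(\Delta')$ annihilates $\cL_{\sigma'}$,
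\begin{equation}\label{diff}
(J_n-J_{n+1})\pi=\sum_{\Delta}\Pi(\Delta'')I(\pi1_{\Delta'}).
\end{equation}
The terms are orthogonal, so (\ref{est}) gives $\|(J_n-J_{n+1})\pi\|\le C\|\sqrt{k_n}\,\pi\|$.

Let $\pi$ vanish after $T_k$, and let $m<m'$. In the second case of L), the Cauchy--Schwarz inequality and (\ref{kn}) yield
$$
\|(J_m-J_{m'})\pi\|\le C\Big(c_k\sum_{n\ge m}\frac1{w_n}\Big)^{1/2}\|\pi\| .
$$

In the first case of L) we use (\ref{est}) twice. The vectors $J_n\pi$ lie in the range of $\Pi_0-\Pi_{T_k}$. Take $y$ in this range, and put
$$
\phi=J_{n+1}^{-1}y,\qquad z=I(\pi1_{\Delta'}),\qquad z'=I(\phi1_{\Delta''}).
$$
Then $\Pi(\Delta'')y=(1-\Pi_\tau)z'$, and so
$$
(\Pi(\Delta'')z,y)=(z,z')-(\Pi_\tau z,\Pi_\tau z').
$$
Here $(z,z')=E[z\int_{\Delta''}\phi b\,dt]$ is bounded in modulus by $C_0\ve_n\|\pi1_{\Delta'}\|\,\|\phi1_{\Delta''}\|$, by (\ref{small}). Since $N=0$, the first inequality in (\ref{est}) applies to both $\Pi_\tau z$ and $\Pi_\tau z'$. Summing over $\Delta$, and then using (\ref{Jb}) and (\ref{calc}), we get
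$$
|((J_n-J_{n+1})\pi,y)|\le C\|\sqrt{k_n}\,\pi\|\,\|\sqrt{k_n}\,\phi\|
\le C\|\sqrt{k_n}\,\pi\|\,(k_n(\Pi)y,y)^{1/2}.
$$
The sum $f=\sum_{m\le n<m'}k_n$ is a step process of $\cP_{m'}$, and $f\le c_k/w_m$ on $]0,T_k]$. Consequently
$$
|((J_m-J_{m'})\pi,y)|\le C\|\sqrt f\,\pi\|\,(f(\Pi)y,y)^{1/2}\le\frac{Cc_k}{w_m}\|\pi\|\,\|y\| .
$$

\smallskip
\emph{Step 5: the limit.} In both cases $J_n$ converges in norm on strategies that vanish after $T_k$. These strategies, for all $k$ together, are dense in $\Theta$. By (\ref{Jb}), $J_n$ converges strongly to an operator $J$ with the same bounds.

Each $J_n$ maps the strategies vanishing after $T_k$ onto the range of $\Pi_0-\Pi_{T_k}$, with inverse bounded by $1/c_0$. Norm convergence passes this property to $J$. The range of $J$ is closed and $\Pi_{T_k}\to0$ strongly, so $J\Theta=\cL_0$.

For a stopping time $\tau$ let $\tau^{(n)}$ be the least point of $\cP_n$ that is not smaller than $\tau$. These are stopping times decreasing to $\tau$, and $J_n(\pi1_{]\tau^{(n)},T]})=\Pi_{\tau^{(n)}}J_n\pi$. Proposition \ref{proj} b) gives the first equality in (\ref{inter}).

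It follows that $J^*J$ commutes with multiplication by every $1_{]\tau,T]}$, and hence by every bounded $G$-predictable process. So $J^*J$ is multiplication by $\gamma=J^*J1$, and (\ref{Jb}) gives the bounds for $\gamma$.
\end{proof}

\begin{prop}\label{gam}
Under the conditions of Theorem \ref{sep}, suppose that $\vartheta(t)=t$. Define $\rho$ by $d\la N\ra=\rho^2\,{}^pv\,dt$. Then $\gamma={}^pv\,(1-\rho^2+\rho^2p)$ almost everywhere.
\end{prop}

\begin{proof}
Let $\pi$ be bounded, and write $z_i=I(\pi1_{\Delta_i})=z_i^o+z_i^u$ as in Step 2. Then
$$
\|J_n\pi\|^2=\sum_i\|z_i\|^2-\sum_i\|\Pi_{\tau_{i+1}}z_i\|^2 .
$$
By (\ref{small}) the first sum tends to $E\int_0^T\pi^2v\,dt$. By (\ref{est}) and (\ref{kn}), $\sum\|\Pi_{\tau_{i+1}}z^u_i\|^2\to0$. Since $z_i^o$ is now $G_{\tau_{i+1}}$-measurable,
$$
\|\Pi_{\tau_{i+1}}z_i^o\|^2=E[(z_i^o)^2(1-p_{\tau_{i+1}})].
$$
The variables $\delta_i=(z_i^o)^2-\int_{\Delta_i}\pi^2d\la N\ra$ satisfy $E(\delta_i|G_{\tau_i})=0$. By the Burkholder--Davis--Gundy inequality, $\sum E\delta_i^2\to0$. Also
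$$
\sum_iE(p_{\tau_{i+1}}-p_{\tau_i})^2\le\sum_iE(p^2_{\tau_{i+1}}-p^2_{\tau_i})\le1 .
$$
Hence $\sum E[\delta_i(1-p_{\tau_{i+1}})]\to0$. By right-continuity of $p$, the second sum in $\|J_n\pi\|^2$ tends to $E\int_0^T\pi^2(1-p)\,d\la N\ra$.
\end{proof}

\section{Backward equations for the value process}

Let $\cP_n$, $T_k$, $J$ and $\gamma$ be as in Theorem \ref{sep}. Define $\Gamma=J^*:L^2(P)\to\Theta$, and write $\Gamma_t(y)$ for the value of $\Gamma(y)$ at time $t$. Sums over $i$ refer to $\cP_n$, and limits of processes are taken in $\Theta$.

\begin{thm}\label{main}
Let A$^*$), B$^*$), D) and L) hold.

a) For all $y,y'\in L^2(P)$, $\pi\in\Theta$ and stopping times $\tau$,
\begin{align}
V_\tau(y,y')&=E\Big[yy'-\int_\tau^T\frac{\Gamma_t(y)\Gamma_t(y')}{\gamma_t}\,dt\,\Big|\,G_\tau\Big],\label{r1}\\
E\int_0^T\pi_t\Gamma_t(y)\,dt&=\lim_n\sum_iE\,V_{\tau_{i+1}}\Big(y,\int_{\Delta_i}\pi\,dS\Big),\label{r2}\\
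\gamma\pi&=\lim_n\sum_i1_{\Delta_i}\Gamma\Big(\int_{\Delta_i}\pi\,dS\Big).\label{r3}
\end{align}

b) Let $H\in L^2(P)$, and let $X$ be the wealth process of $\pi\in\Theta$. The limit
\begin{equation}\label{fb}
\Gamma_t(H-X_t):=\lim_n\sum_i1_{\Delta_i}(t)\,\Gamma_t(H-X_{\tau_i})
\end{equation}
exists, and for every stopping time $\tau$
\begin{multline}\label{square}
E[(X_T-H)^2|G_\tau]=V_\tau(H-X_\tau,H-X_\tau)\\
+E\Big[\int_\tau^T\gamma_t\Big(\pi_t-\frac{\Gamma_t(H-X_t)}{\gamma_t}\Big)^2dt\,\Big|\,G_\tau\Big].
\end{multline}
Whatever strategy has been used up to $\tau$, the feedback equation
\begin{equation}\label{opt}
\pi_t=\Gamma_t(H-X_t)/\gamma_t,\qquad \tau<t\le T,
\end{equation}
has exactly one solution, and this is the optimal continuation. For $\tau=0$ it is the solution $\pi^*$ of (\ref{mvh}).

c) Define $\pi^n$ and its wealth $X^n$ recursively by $\pi^n=\Gamma(H-X^n_{\tau_i})/\gamma$ on $\Delta_i$. Then $E\int_0^{T_k}(\pi^n_t-\pi^*_t)^2dt\to0$ for every $k$.
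\end{thm}

Equations (\ref{r1})--(\ref{r3}) are the precise form of (\ref{ric}).

\begin{proof}
a) By (\ref{inter}), $J\gamma^{-1/2}$ is unitary from $\Theta$ onto $\cL_0$, and it maps $\Theta_\tau$ onto $\cL_\tau$. Thus
\begin{equation}\label{Pi}
\Pi_\tau=J\gamma^{-1}1_{]\tau,T]}\Gamma,\qquad \Gamma\Pi_\tau=1_{]\tau,T]}\Gamma .
\end{equation}
This gives (\ref{r1}) in expectation. To obtain the conditional form, replace $\tau$ by the stopping time equal to $\tau$ on $B\in G_\tau$ and to $T$ elsewhere. The sum in (\ref{r2}) is $(J_n\pi,y)$. The sum in (\ref{r3}) is $\Gamma J_n\pi$, which tends to $J^*J\pi=\gamma\pi$.

b) By (\ref{Pi}), $\Gamma(X_T-X_{\tau_{i+1}})$ vanishes on $\Delta_i$. Hence
\begin{equation}\label{euler}
\sum_i1_{\Delta_i}\Gamma(H-X_{\tau_i})=\Gamma(H-X_T)+\Gamma J_n\pi\ \longrightarrow\ \Gamma(H-X_T)+\gamma\pi .
\end{equation}
Apply (\ref{r1}) with $y=y'=H-X_T$. Since $V_\tau$ is unchanged when an element of $\cL_\tau$ is added to an argument, we get (\ref{square}).

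By (\ref{euler}) and (\ref{Pi}), equation (\ref{opt}) is equivalent to $\Pi_\tau(H-X_T)=0$, that is, to
$$
I(\pi1_{]\tau,T]})=\Pi_\tau(H-X_\tau).
$$
By (\ref{norm}) this has a unique solution, which is optimal.

c) Let $\mathsf E_k$ be multiplication by $1_{]0,T_k]}$. By (\ref{Pi}), the recursion on $]0,T_k]$ does not involve the strategy after $T_k$. By (\ref{euler}), an element $\pi\in\mathsf E_k\Theta$ satisfies it there if and only if
$$
\mathsf E_k\Gamma(I+J-J_n)\pi=\mathsf E_k\Gamma(H-x).
$$
The operators on the left converge in norm on $\mathsf E_k\Theta$ to $\mathsf E_k\Gamma I=\Gamma(\Pi_0-\Pi_{T_k})I$, which is invertible on that space. So for large $n$ the equation has a solution, and by induction on $i$ it equals $\mathsf E_k\pi^n$. These solutions converge to the solution $\mathsf E_k\pi^*$ of the limiting equation.
\end{proof}

Consider a triple $(\wt V,\wt\Gamma,\wt\gamma)$, where $\wt\Gamma:L^2(P)\to\Theta$ is bounded and linear, and $\wt\gamma$ is $G$-predictable, bounded and bounded away from zero. Call it a \emph{regular solution} if it satisfies (\ref{r1})--(\ref{r3}) and its closed loop equation is solvable, in the following sense: the limit
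$$
\mathsf K\pi=\lim_n\mathsf K_n\pi,\qquad \mathsf K_n\pi=\sum_i1_{\Delta_i}\wt\Gamma\Big(\int_0^{\tau_i}\pi\,dS\Big),
$$
exists for every $\pi\in\Theta$, and $\wt\gamma+\mathsf K$ maps every $\Theta_\tau$ onto itself.

\begin{thm}\label{uniq}
Under the conditions of Theorem \ref{main}, $(V,\Gamma,\gamma)$ is the only regular solution of (\ref{r1})--(\ref{r3}).
\end{thm}

\begin{proof}
For $(V,\Gamma,\gamma)$, formula (\ref{euler}) gives $\gamma+\mathsf K=\Gamma I$, so this triple is regular.

Now take any regular solution. The operator $\mathsf K$ is bounded by the Banach--Steinhaus theorem. Put $\wt J=\wt\Gamma^*$ and $\mathsf L=1+\wt\gamma^{-1}\mathsf K$. Insert (\ref{r1}) into (\ref{r2}) and sum by parts:
$$
(\wt J\pi,y)=(I\pi,y)-\lim_n(\wt\gamma^{-1}\mathsf K_n\pi,\wt\Gamma y).
$$
Hence $I=\wt J\mathsf L$. In particular $\mathsf L$ is injective, and so it is invertible, with $\mathsf L\Theta_\tau=\Theta_\tau$.

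Write operators on $\Theta$ as block matrices with respect to the intervals of $\cP_n$, and let $D_n$ denote the block diagonal part. The operator $\mathsf K_n$ is the strictly lower triangular part of $\wt\Gamma I$. Since the partitions are nested, $\mathsf K$ is lower triangular with strictly lower part $\mathsf K_n$. Thus $D_n(\mathsf K)\to0$ strongly. The operator
$$
\mathsf Z=\wt\Gamma I-\wt\gamma-\mathsf K=(\wt J^*\wt J-\wt\gamma)\mathsf L
$$
is therefore upper triangular, and $D_n(\mathsf Z)\to0$ strongly by (\ref{r3}).

The product $\mathsf L^*\mathsf Z$ is upper triangular and self-adjoint, so it equals $D_n(\mathsf L^*)D_n(\mathsf Z)$ for every $n$. Letting $n\to\infty$ we get $\mathsf Z=0$, that is, $\wt J^*\wt J=\wt\gamma$.

Since $\wt J\Theta_\tau=\cL_\tau$, the first identity in (\ref{Pi}) holds for $\wt J$, $\wt\gamma$ and $\wt\Gamma$. So $E\wt V_\tau=EV_\tau$ for all $\tau$. Now (\ref{r2}), (\ref{r3}) and (\ref{r1}) give in turn $\wt\Gamma=\Gamma$, $\wt\gamma=\gamma$ and $\wt V=V$.
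\end{proof}

\section{Diffusion market model}

Let $\cY$ be generated by
\begin{equation}\label{obs}
Y_t=\int_0^th_u\,du+B_t ,
\end{equation}
where $B$ is a $d$-dimensional $F$-Brownian motion and $h$ is $F$-predictable with $\int_0^T|h|^2dt<\infty$. We assume that
\begin{equation}\label{ass}
E\,\mathcal E_T(-h\cdot B)=1,\qquad r_t:=d\la M,B\ra_t/dt\ \text{ is $\cY$-predictable},
\end{equation}
where $\mathcal E$ is the stochastic exponential. The processes $h$, $b$ and $v$ may be hidden, and no Markov structure is imposed.

\begin{prop}\label{filt}
Under A$^*$) and (\ref{ass}), the second property in B$^*$) holds for the filtration $\wt F$ generated by $F$ and $\cY_T$. Moreover $N=0$ if $r=0$, and
$$
\Lambda\le C'\int_0^T|h_t|^2dt+\zeta
$$
for an integrable $\zeta$ and a constant $C'$. If $r=0$ and $v=1$, one can take $C'=4$.
\end{prop}

\begin{proof}
Put $dP^0=\mathcal E_T(-h\cdot B)\,dP$ and $Z=dP/dP^0$. Then
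$$
\log Z=\int_0^T|h|^2dt+\log\mathcal E_T(h\cdot B),
$$
and the positive part of the last term is integrable, because $E\mathcal E_T(h\cdot B)\le1$.

Under $P^0$ the process $Y$ is an $F$-Brownian motion, and $M'=M-r\cdot B$ is an $F$-martingale orthogonal to $Y$. By the representation theorem, the $P^0$-martingale generated by a bounded $\cY_T$-measurable variable is a constant plus an integral with respect to $Y$. Its product with $M'$ is therefore a martingale. Hence $M'$ is a $P^0$-martingale in $\wt F$.

Apply Lemma \ref{gir} to $M'$ in $\wt F$ and to the components of $Y$ in $\cY$. Under $P$ we obtain
$$
M'=\wt M+\int a\,d\la M'\ra,\qquad Y=\bar B+\int\bar h\,dt,
$$
with local martingales $\wt M$ and $\bar B$ in the respective filtrations. Take $N=r\cdot\bar B$. Then B$^*$) holds with
$$
\alpha=a\,\frac{d\la M'\ra}{dt}+r^\top(\bar h-h).
$$
Since $|r|^2\le v$, the bound for $\Lambda$ follows from that of Lemma \ref{gir}.
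\end{proof}

\begin{cor}\label{cases}
Under A$^*$) and D), Theorems \ref{main} and \ref{uniq} hold in each of the following cases.

1) $G_t=F_{\vartheta(t)}$, for any $\vartheta$ as in B$^*$).

2) (\ref{ass}) holds with $r=0$, $E\log(2+\int_0^T|h|^2dt)<\infty$, and $G$ is any subfiltration of $\cY$.

3) (\ref{ass}) holds, $E\log^q(2+\int_0^T|h|^2dt)<\infty$ for some $q>2$, and $G_t=\cY_{\vartheta(t)}$.
\end{cor}

\begin{proof}
In 1) take $\cY=F$, $\wt F_t=F_T$, $N=M$ and $\alpha=0$. Cases 2) and 3) follow from Proposition \ref{filt}. In 2), $G$ itself plays the role of $\cY$ in B$^*$), with $\vartheta(t)=t$ and the same $\wt F$.
\end{proof}

The diffusion model of \cite[Section 5]{MTT} corresponds to $h=0$, after the price has been normalized by its observable volatility. We now show that the moment in case 2) is the best possible.

\begin{thm}\label{counter}
Let $\Phi:[0,\infty[\to[0,\infty[$ be nondecreasing, with $\Phi(x)/\log x\to0$ as $x\to\infty$. Let $T=3$, let $F$ be generated by independent Brownian motions $W$ and $B$, and let $S_t=t+W_t$. There is an $F$-predictable process $h$ such that the following hold for the filtration $G=\cY$ of (\ref{obs}).

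a) Conditions A), B$'$), C), D), A$^*$) and (\ref{ass}) hold, B$^*$) holds with $N=0$, and
$$
E\Phi\Big(\int_0^3h_t^2\,dt\Big)+E\Phi(\Lambda)<\infty .
$$

b) On $[0,1]$ the process $V_t(1,1)$ is a deterministic, continuous, nonconstant function whose derivative vanishes almost everywhere.
\end{thm}

By uniqueness of the Doob--Meyer decomposition, $V(1,1)$ then admits no representation $dV_t=f_t\,dt+d(\text{local martingale})$. It is the coefficient of $x^2$ in the value function of every claim. So neither (\ref{r1}) nor the equations of \cite{MTT}, with any generator, can be extended to B$'$).

The proof uses two lemmas on operators in $L^2[0,1]$. For a positive invertible operator $Q$ put
$$
\varphi_Q(t)=\sup\{2(f,\mathbf 1)-(Qf,f):f\in L^2[t,1]\}=(Q_t^{-1}\mathbf 1_{[t,1]},\mathbf 1_{[t,1]}),
$$
where $Q_t$ is the compression of $Q$ to $L^2[t,1]$. The resolvent identity gives
\begin{equation}\label{lip}
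\sup_t|\varphi_Q(t)-\varphi_{Q'}(t)|\le2\|Q-Q'\|\qquad\text{if }Q,Q'\ge5/6 .
\end{equation}
If $Q=U^*U$ with $U$ invertible, then
\begin{equation}\label{chol}
\varphi_Q(t)=\int_t^1\big((U^*)^{-1}\mathbf 1\big)^2ds\qquad\text{for every $t$ such that }UL^2[t,1]=L^2[t,1].
\end{equation}
When $1-Q$ has finite rank, there is such a factorization for which the last condition holds for all $t$ \cite[Chapter IV]{GK}. Then $\varphi_Q$ is continuous. Whenever $\varphi_Q$ is continuous, let $\mu_Q$ be the measure with $\mu_Q([t,1])=\varphi_Q(t)$. Below, $\chi^2_n$ is a chi-square variable with $n$ degrees of freedom.

\begin{lem}\label{real}
Let $D_k\ge0$, $k\ge1$, be operators of finite rank with $\sum\|D_k\|\le1/6$, and let $Q=1-\sum D_k$. In the market of Theorem \ref{counter} there is a process $h$ satisfying (\ref{ass}) with $r=0$ such that
$$
V_t(1,1)=\frac1{3+\varphi_Q(t)},\qquad 0\le t\le1 .
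$$
Moreover, for every nondecreasing $\Phi_1\ge0$,
$$
E\Phi_1\Big(\int_0^3h^2dt\Big)\le\Phi_1(0)+6\sum_k\|D_k\|\,E\Phi_1(\chi^2_{\operatorname{rank}D_k}).
$$
\end{lem}

\begin{proof}
Put $g(t)=1/(4-t)$, so that $g'=g^2$, $g(1)=1/3$ and $g(3)=1$. Let $h=0$ on $[0,2]$. Choose a function $\nu$ of $B_2-B_1$, with values in $\{0,1,2,\dots\}$, such that $P(\nu=k)=6\|D_k\|$ for $k\ge1$. On $\{\nu=0\}$ let $h=0$ throughout.

On $\{\nu=k\}$ write
$$
\frac{D_k}{6\|D_k\|}=\sum_id_i\,(\cdot,e_i)e_i,
$$
with orthonormal $e_i$ and $0<d_i\le1/6$. Divide $]2,5/2]$ into intervals $L_i$, one for each $i$. Put
$$
h_t=a_i|L_i|^{-1/2}\int_0^1e_i\,dW\quad\text{on }L_i,\qquad h_t=0\quad\text{after }5/2 .
$$
Given $\nu=k$, the conditional expectations $E(\int_0^1e_i\,dW|G_t)$ are independent centered Gaussian variables with variances
$$
s_i(t)=\frac{a_i^2l_i(t)}{1+a_i^2l_i(t)},\qquad l_i(t)=\frac{|L_i\cap[0,t]|}{|L_i|}.
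$$
The integral $\int_2^3g^2s_i\,dt$ is continuous in $a_i$. It vanishes for $a_i=0$, and for $a_i=1$ it is at least $\frac12(g(3)-g(5/2))=1/6$. Choose $a_i\in[0,1]$ so that it equals $d_i$.

The whole path of $h$ is $F_2$-measurable and vanishes on $[0,2]$, so (\ref{ass}) holds. Since $\int_0^3h^2dt=\sum a_i^2(\int_0^1e_i\,dW)^2$ on $\{\nu=k\}$, the moment bound follows.

We first optimize after time $1$. Let $y\in L^2(F_1)$ and $m_t=E(y|G_t)$. For a strategy $\pi$ put $u_t=m_t+\int_1^t\pi\,ds$. The increments of $W$ after time $1$ are independent of $F_1\vee G_3$. Writing $E_1$ for $E(\cdot|G_1)$, we get
$$
E_1\Big(y+\int_1^3\pi\,dS\Big)^2=E_1\Big[(y-m_3)^2+u_3^2+\int_1^3\pi^2dt\Big].
$$
It\^o's formula for $gu^2$ and for $gm^2$ turns the right-hand side into
$$
E_1y^2-\int_1^3g^2E_1m_t^2\,dt+E_1\int_1^3(\pi+gu)^2dt .
$$
The last term vanishes for the admissible strategy $\pi=-gu$.

Now start at $t\le1$ with capital $1$, and let $f$ be the strategy on $]t,1]$. Then $y=c+\int_0^1f\,dW$, where $c=1+(f,\mathbf 1)$. The function $f$ is $G_1$-measurable, and $G_1$ is independent of $W$ and of the later observation increments. Conditionally on $G_1$ we may therefore treat $f$ as deterministic. By the choice of the $a_i$,
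$$
E_1y^2-\int_1^3g^2E_1m_s^2\,ds=c^2+\|f\|^2-\tfrac23c^2-\sum_k(D_kf,f)=\tfrac13c^2+(Qf,f).
$$
Under the constraint $(f,\mathbf 1)=s$, the minimum of $(Qf,f)$ over $L^2[t,1]$ is $s^2/\varphi_Q(t)$ for $t<1$. Minimizing over $s$ gives $1/(3+\varphi_Q(t))$, and a deterministic $f$ attains this value.
\end{proof}

\begin{lem}\label{pert}
Let $5/6\le Q\le1$, let $1-Q$ have finite rank, and let $m\ge2$. For all sufficiently large $n$ there are an operator $D\ge0$ and a set $\Sigma\subset[0,1]$ of Lebesgue measure $1/m$, whose complement is a union of $n$ intervals, such that
$$
\operatorname{rank}D\le mn,\qquad \|D\|\le\frac{16}{\log n},\qquad \mu_{Q-D}(\Sigma^c)\le\frac1m .
$$
\end{lem}

\begin{proof}
Write $Q=U^*U$, with $UL^2[t,1]=L^2[t,1]$ for all $t$, and put $f=(U^*)^{-1}\mathbf 1$. Divide $[0,1]$ into $n$ equal blocks, and each block into $m$ equal cells. Let $\Sigma$ be the union of the first cells of the blocks. Identify the functions that are constant on cells isometrically with $\mathbb R^n\otimes\mathbb R^m$, and let $\mathsf P$ be the projection onto them.

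Let $u=m^{-1/2}(1,\dots,1)$ and $e=(1,0,\dots,0)$ in $\mathbb R^m$. A plane rotation provides a skew-symmetric matrix $\Xi$ with $\|\Xi\|\le2$ and $\exp(\Xi)u=e$. Let $\mathsf H$ be the $n\times n$ matrix
$$
\mathsf H_{ij}=\frac{1}{(i-j)\log n}\quad(i>j),\qquad \mathsf H_{ij}=0\quad(i\le j).
$$
Its row and column sums show that $\|\mathsf H\|\le2$ for $n\ge3$. Hilbert's inequality gives $\|\mathsf H-\mathsf H^*\|\le\delta:=4/\log n$.

Put $\mathsf T=\mathsf H\otimes\Xi$, extended by zero on the kernel of $\mathsf P$, and $\mathsf U=\exp(\mathsf T-\delta\mathsf P)$. Since $\mathsf T+\mathsf T^*=(\mathsf H-\mathsf H^*)\otimes\Xi$ has norm at most $2\delta$, differentiation of $\|\exp(s\mathsf T-s\delta\mathsf P)\psi\|^2$ in $s$ gives
$$
0\le1-\mathsf U^*\mathsf U\le4\delta\,\mathsf P .
$$
So $D=U^*(1-\mathsf U^*\mathsf U)U$ is nonnegative and has the required rank and norm.

We have $Q-D=(\mathsf UU)^*(\mathsf UU)$. Also $\mathsf UL^2[t,1]=L^2[t,1]$ whenever $t$ is an endpoint of a cell. By (\ref{chol}),
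\begin{equation}\label{mass}
\mu_{Q-D}(\Sigma^c)=\|1_{\Sigma^c}(\mathsf U^*)^{-1}f\|^2 .
\end{equation}

Let $a\otimes u$ be the function obtained by averaging $f$ over the blocks. It tends to $f$ as $n\to\infty$. We claim that $\|\mathsf H^*a-a\|\to0$. Since $\|\mathsf H\|\le2$, it suffices to consider Lipschitz $f$. In that case, uniformly in $j$,
$$
(\mathsf H^*a)_j=\frac{a_j}{\log n}\sum_{l=1}^{n-j}\frac1l+O\Big(\frac1{\sqrt n\log n}\Big),\qquad a_j=O(n^{-1/2}).
$$
The factor multiplying $a_j$ is bounded, and it tends to $1$ uniformly for $j\le(1-\epsilon)n$, for each $\epsilon>0$. This proves the claim.

Finally, $-\mathsf T^*=\mathsf H^*\otimes\Xi$ and $\|(\mathsf H^*)^ka-a\|\le2^k\|\mathsf H^*a-a\|$. The exponential series gives
$$
\|\exp(-\mathsf T^*)(a\otimes u)-a\otimes e\|\le\exp(4)\,\|\mathsf H^*a-a\|\to0 .
$$
The operators $(\mathsf U^*)^{-1}$ are uniformly bounded, $\delta\to0$, and $a\otimes e$ vanishes outside $\Sigma$. So (\ref{mass}) tends to zero.
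\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $\Phi_1(x)=\Phi(8x)$. For each $\epsilon>0$ we have $\Phi_1(x)\le\epsilon\log(1+x)+C_\epsilon$. Jensen's inequality then gives $E\Phi_1(\chi_n^2)=o(\log n)$.

Start with $Q^{0}=1$. At stage $k\ge1$ apply Lemma \ref{pert} to $Q^{k-1}$ with $m=2^k$ and $n=n_k$. Denote the results by $D_k$ and $\Sigma_k$, and put $Q^k=Q^{k-1}-D_k$. Choose $n_k$ so large that
$$
\|D_k\|\le\frac{2^{-k}}6,\qquad \|D_k\|\le\frac{2^{-k-j}}{n_j}\ \ (1\le j<k),\qquad
\|D_k\|\,E\Phi_1(\chi^2_{2^kn_k})\le2^{-k}.
$$
Let $Q=1-\sum D_k$, and take $h$ from Lemma \ref{real}.

By (\ref{lip}), $\varphi_Q$ is continuous. Since $\|Q-Q^j\|\le2^{-j}/n_j$ and $\Sigma_j^c$ consists of $n_j$ intervals, (\ref{lip}) also gives
$$
\mu_Q(\Sigma_j^c)\le\mu_{Q^j}(\Sigma_j^c)+4\cdot2^{-j}\le5\cdot2^{-j}.
$$
The set $\Sigma_j$ has Lebesgue measure $2^{-j}$. So $\mu_Q$ is carried by the Lebesgue null set $\limsup_j\Sigma_j$. Its total mass is $\varphi_Q(0)\ge1$. With Lemma \ref{real}, this proves b).

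For a), Lemma \ref{real} gives $E\Phi(8\int_0^3h^2dt)<\infty$. Proposition \ref{filt} gives B$^*$) with $N=0$ and
$$
\Phi(\Lambda)\le\Phi\Big(8\int_0^3h^2dt\Big)+\Phi(2|\zeta|),
$$
and the right-hand side is integrable. Conditions A), C), D) and A$^*$) hold because the coefficients are constant and $F$ is Brownian. Under the equivalent measure $P^0$, the process $Y$ is an $F$-Brownian motion, so all $G$-semimartingales are $F$-semimartingales. An equivalent change of measure preserves semimartingales, and B$'$) follows.
\end{proof}

\begin{rem}
Some cases are not settled here. For $N\ne0$ we do not know whether exponents $1\le q\le2$ suffice in L). Assumption (\ref{ass}) requires the covariation of the price with the observation noise to be observable. In \cite{MTT} a hidden covariation and a general clock $\la M\ra$ are allowed under A) and B), so Theorem \ref{main} does not contain all of that paper's Theorem 4.1. Exact samples of the price at isolated dates, with the path between them remaining hidden, are also not covered by Corollary \ref{cases}.
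\end{rem}

\appendix
\section{Appendix}

\begin{lem}\label{clock}
Let $\beta\ge0$ be a measurable process with $E\int_0^T\beta^2dt<\infty$. If $\pi\in\Theta$ vanishes outside $]\sigma,\tau]$ and $\int_\sigma^\tau{}^p(\beta^2)\,dt\le\ve$ almost surely, then
$$
E\Big(\int_0^T|\pi|\beta\,dt\Big)^2\le\ve\|\pi\|^2 .
$$
\end{lem}

\begin{proof}
Put $c={}^p(\beta^2)$. Then $\beta=0$ almost everywhere on $\{c=0\}$. The Cauchy--Schwarz inequality gives
$$
\Big(\int_0^T|\pi|\beta\,dt\Big)^2\le\ve\int_0^T\pi^2\beta^2c^{-1}1_{\{c>0\}}\,dt .
$$
Take expectations and replace $\beta^2$ by its projection.
\end{proof}

In the next two lemmas $L$ is a continuous martingale in a filtration $\mathcal H\supseteq G$, with $d\la L\ra\le C\,dt$.

\begin{lem}\label{one}
Let $\ell$ be a measurable process with $E\int_0^T\ell^2ds<\infty$. There is a process $\beta\ge0$ with $E\int_0^T\beta^2du\le CE\int_0^T\ell^2ds$ and the following property. Let $\phi$ and $\pi$ be bounded measurable processes. Let $\psi(s,u)$ be jointly measurable and $\mathcal H$-predictable in $u$, with $|\psi(s,u)|\le|\phi_s||\pi_u|$. Then
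$$
\Big|\int_0^TE\Big[\ell_s\int_0^T\psi(s,u)\,dL_u\Big]ds\Big|
\le E\Big[\Big(\int_0^T\phi_s^2\,ds\Big)^{1/2}\int_0^T|\pi_u|\beta_u\,du\Big].
$$
\end{lem}

\begin{proof}
Expand $\ell_s=\sum e_i(s)\ell_i$ in an orthonormal basis of $L^2[0,T]$. Let $\zeta^i$ be the integrand of $E(\ell_i|\mathcal H_\cdot)$ in its Galtchouk--Kunita--Watanabe decomposition with respect to $L$. Then
$$
\sum_iE\int_0^T(\zeta^i)^2d\la L\ra\le E\int_0^T\ell^2ds .
$$
For almost every $s$, the process $\zeta(s,\cdot)=\sum e_i(s)\zeta^i$ is the corresponding integrand for $\ell_s$. So the expression to be estimated equals $|E\iint\psi(s,u)\zeta(s,u)\,ds\,d\la L\ra_u|$. Apply the Cauchy--Schwarz inequality in $s$, and take
$$
\beta_u=\Big(\sum_i(\zeta^i_u)^2\Big)^{1/2}\frac{d\la L\ra_u}{du}.\qedhere
$$
\end{proof}

\begin{lem}\label{bad}
For every event $\cB$ there is a process $\beta\ge0$ with $E\int_0^T\beta^2dt\le C$ such that, for all bounded $\pi\in\Theta$,
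$$
E[1_\cB(\pi\cdot L)_T^2]\le CE\int_0^T\pi_t^2P(\cB|G_t)\,dt+C\|\pi\|\,\Big\|\int_0^T|\pi|\beta\,dt\Big\| .
$$
\end{lem}

\begin{proof}
Let $\zeta$ be the Galtchouk--Kunita--Watanabe integrand of $P(\cB|\mathcal H_\cdot)$ with respect to $L$, and put $z=\pi\cdot L$. From $z_T^2=\la z\ra_T+2\int_0^Tz\,dz$ we get
$$
E[1_\cB z_T^2]=E[1_\cB\la z\ra_T]+2E\int_0^Tz\pi\zeta\,d\la L\ra .
$$
Project the first term onto $G$. In the second use $\|\sup_t|z_t|\|\le C\|\pi\|$ and take $\beta=|\zeta|\,d\la L\ra/dt$.
\end{proof}

\begin{lem}\label{gir}
Let $P^0\sim P$ and $Z=dP/dP^0$, and let $L$ be a continuous $P^0$-local martingale in some filtration, with $L_0=0$. Then $L=\wt L+\int a\,d\la L\ra$, where $\wt L$ is a $P$-local martingale and
$$
\int_0^Ta^2d\la L\ra\le4\log^+Z+\zeta
$$
for a $P$-integrable $\zeta$.
\end{lem}

\begin{proof}
Girsanov's theorem and the Kunita--Watanabe inequality give the decomposition, with $\mathcal J=\int_0^Ta^2d\la L\ra<\infty$. Put
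$$
\zeta_1=(a\cdot\wt L)_T+\mathcal J/2-\log Z,\qquad \zeta_2=-(a\cdot\wt L)_T-\mathcal J/4 .
$$
Then $Ee^{\zeta_1}=E^0\mathcal E_T(a\cdot L)\le1$ and $Ee^{\zeta_2/2}=E\mathcal E_T(-\frac12a\cdot\wt L)\le1$. Hence $\zeta_1^+$ and $\zeta_2^+$ are integrable. It remains to note that $\mathcal J=4(\log Z+\zeta_1+\zeta_2)$.
\end{proof}

\end{document}
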